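\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\whp}{w.h.p.}

\title{A short proof that $k$-regular subgraphs appear\\ just after the $k$-core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mitsche, Molloy and Pra\l{}at proved that, for large $k$, the random graph $G_{n,p=c/n}$ \whp\ has a $k$-regular subgraph once $c$ exceeds the $k$-core threshold by $e^{-k/300}$. We give a short proof, in which a union bound replaces their step-by-step analysis of a stripping process. The proof also narrows the window to $k^{-k/12}$.
\end{abstract}

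We consider how large $c$ must be for $G_{n,p=c/n}$ to contain a $k$-regular subgraph, where $k$ is a constant. Bollob\'as, Kim and Verstra\"ete~\cite{BKV} introduced the problem and showed that $c=(4+o_k(1))k$ suffices \whp\footnote{That is, with probability tending to $1$ as $n\to\infty$. We write $o(\cdot)$ for limits in $n$ with $k$ fixed, and $o_k(\cdot)$ for limits in $k$. Logarithms are natural.} The property has a sharp threshold, by a theorem of Letzter~\cite{Let}.

Every $k$-regular subgraph lies in the \emph{$k$-core}, the largest subgraph of minimum degree at least $k$. So nothing can be found below the threshold $c_k$ for a non-empty $k$-core, which was determined by Pittel, Spencer and Wormald~\cite{PSW} and is given in~\eqref{eq:ck}. The two thresholds differ for $k=3$~\cite{BKV}. For $k\ge4$ they are conjectured to differ in~\cite{BKV}, and predicted to coincide by Pretti and Weigt~\cite{PW}.

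For large $k$, Pra\l{}at, Verstra\"ete and Wormald~\cite{PVW} bounded the $k$-regular subgraph threshold by $c_{k+2}$, and Chan and Molloy~\cite{CM} lowered this to $c_{k+1}$. Anastos~\cite{Ana} later obtained the latter bound for all $k\ge2$. The closest work to ours is that of Mitsche, Molloy and Pra\l{}at~\cite{MMP}, who proved the bound $c_k+e^{-k/300}$ for large $k$. Since $k^{-k/12}\le e^{-k/300}$, their theorem is contained in the following one.

\begin{theorem}\label{thm:main}
Let $k$ be a sufficiently large constant and let $c\ge c_k+k^{-k/12}$. Then \whp\ $G_{n,p=c/n}$ has a $k$-regular subgraph on $(1-o_k(1))n$ vertices.
\end{theorem}

We keep the plan of~\cite{MMP}: delete from the $k$-core the vertices with many neighbours of degree exactly $k$, and apply Tutte's factor theorem to what survives. The difficulty is that each deletion starts a nearly critical cascade, which creates new vertices of degree $k$ and hence new deletions. In~\cite{MMP} this is controlled by a drift argument in a specially conditioned configuration model.

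We do not follow the cascades. Let $B$ be the set of vertices deleted \emph{on purpose}, so that the current graph is the $k$-core of $G-B$. For a fixed small set $B$, this core is independent of the edges at $B$. Moreover, with exponentially small probability of failure, it contains nearly all vertices, and nearly all of them with degree above $k$. It is then very unlikely that every vertex of $B$ has $k/2$ neighbours among the few exceptions. The probabilities are small enough for a union bound over $B$, so the process must stop early. The graph it produces satisfies a stronger neighbourhood condition than the one in~\cite{MMP}, and this reduces the check of Tutte's condition to two short computations.

Several ingredients come from elsewhere. Checking Tutte's condition separately for small and large sets follows~\cite{PVW,CM,MMP}. Our tail bound for the core is proved by the continuous-time method of Janson and Luczak~\cite{JL}, which is closely related to Kim's cut-off line algorithm~\cite{Kim}; we give the proof because we need to know how the bound depends on $k$. Halting a greedy process at a prescribed size in order to apply a first moment bound is a standard device; see, for example, \L{}uczak~\cite{Luc}. No lemma of~\cite{MMP} is used.

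\emph{Organization of the paper:} Sections~\ref{sec:tutte} and~\ref{sec:prelim} state the results that we quote. Section~\ref{sec:find} constructs a subgraph $K$, and Section~\ref{sec:factor} shows that $K$ has a spanning $k$-regular subgraph. Two estimates are postponed to Sections~\ref{sec:core} and~\ref{sec:props}.

\section{Tutte's condition}\label{sec:tutte}

For vertex sets $X,Y$, let $e(X,Y)$ be the number of ordered pairs $(u,v)\in X\times Y$ with $u$ adjacent to $v$. We identify an induced subgraph with its vertex set. In a graph of minimum degree at least $k$, we follow~\cite{MMP} in calling a vertex \emph{low} if its degree is $k$, and \emph{high} otherwise. A \emph{$k$-factor} is a spanning $k$-regular subgraph.

Given a graph $K$ and disjoint sets $S,T\subseteq K$, put
\[
\Phi(S,T)=k|S|-k|T|+e(T,K\setminus S),
\]
and let $q(S,T)$ count the components $Q$ of $K\setminus(S\cup T)$ for which $k|Q|+e(Q,T)$ is odd.

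\begin{theorem}[Tutte~\cite{Tut}]\label{thm:tutte}
A graph $K$ has a $k$-factor if and only if $\Phi(S,T)\ge q(S,T)$ for all disjoint $S,T\subseteq K$.
\end{theorem}

The usual parity argument gives us one unit to spare.

\begin{corollary}\label{cor:tutte}
If $|K|$ is even and $\Phi(S,T)\ge q(S,T)-1$ for all disjoint $S,T\subseteq K$, then $K$ has a $k$-factor.
\end{corollary}

\begin{proof}
Let $U=K\setminus(S\cup T)$. Modulo $2$, we have $q(S,T)\equiv k|U|+e(U,T)$ and $e(T,K\setminus S)\equiv e(T,U)$. Hence $\Phi(S,T)-q(S,T)\equiv k|K|\equiv0$, so this difference is never $-1$.
\end{proof}

\section{Probabilistic preliminaries}\label{sec:prelim}

Write $\Bin$ and $\Po$ for binomial and Poisson variables. The $k$-core threshold~\cite{PSW} is
\begin{equation}\label{eq:ck}
c_k=\min_{y>0}\frac{y}{\Pr(\Po(y)\ge k-1)}.
\end{equation}
Throughout, $x$ denotes the minimizer, so that $\Pr(\Po(x)\ge k-1)=x/c_k$. The calculation in~\cite[Lemma~1 and its proof]{PVW} gives
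\begin{equation}\label{eq:asy}
c_k=k+(1+o_k(1))\sqrt{k\log k}\qquad\text{and}\qquad x=k+(1+o_k(1))\sqrt{k\log k}.
\end{equation}
Every value of $\Po(x)$ has probability $O(k^{-1/2})$, and therefore
\begin{equation}\label{eq:tail}
\Pr(\Po(x)\le k)=1-\frac{x}{c_k}+O(k^{-1/2})=o_k\Bigl(\sqrt{(\log k)/k}\Bigr).
\end{equation}

We use three standard inequalities; see~\cite{McD} for the first two. If $X$ is a sum of independent $[0,1]$-valued variables and $\E X\le\mu$, then for $a>0$,
\begin{equation}\label{eq:chernoff}
\Pr(X\le \E X-a)\le \exp\bigl(-a^2/(2\mu)\bigr).
\end{equation}
If $X$ is a function of at most $M$ independent variables, and changing any one of them changes $X$ by at most $h$, then for $a>0$,
\begin{equation}\label{eq:bd}
\Pr(|X-\E X|\ge a)\le 2\exp\bigl(-2a^2/(Mh^2)\bigr).
\end{equation}
Finally, the estimate $\binom Mj\le(eM/j)^j$ implies that for every real $\ell>0$,
\begin{equation}\label{eq:bin}
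\Pr(\Bin(M,p)\ge\ell)\le(eMp/\ell)^{\ell}.
\end{equation}

From now on, $k$ is sufficiently large, and $n$ is sufficiently large in terms of $k$.

\section{Finding the subgraph}\label{sec:find}

Set
\[
\eps=k^{-k/12},\qquad \beta=k^{-k/5},\qquad \delta=\tfrac14\sqrt{(\log k)/k},\qquad c=c_k+\eps,\qquad p=c/n,
\]
and note that $c\le2k$. Let $G=G_{n,p}$, with vertex set $V$. We look for an induced subgraph $K$ of $G$ such that:
\begin{itemize}
\item[(K1)] $K$ has minimum degree at least $k$;
\item[(K2)] every vertex of $K$ has at most $k/2$ low neighbours in $K$;
\item[(K3)] $|K|\ge(1-\delta)n$;
\item[(K4)] $|K|$ is even.
\end{itemize}
The corresponding list in~\cite{MMP} imposes a version of (K2) on high vertices only. It also bounds the maximum degree, which we will not need.

\subsection{The stripping procedure}

Set aside a fixed set $R$ of $\lceil\sqrt n\rceil$ vertices, to be used only for (K4), and let $V_0=V\setminus R$. For $B\subseteq V_0$, let $C(B)$ be the $k$-core of $G[V_0\setminus B]$, and let $H(B)$ be the set of high vertices of $C(B)$. Deleting vertices can only shrink the core and lower its degrees, so
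\begin{equation}\label{eq:mono}
B\subseteq B'\quad\Longrightarrow\quad H(B')\subseteq H(B).
\end{equation}

\medskip
\noindent\textbf{Procedure.} Start with $B=\emptyset$. While some vertex of $C(B)$ has more than $k/2$ low neighbours in $C(B)$, add the first such vertex to $B$. Output $K_0=C(B)$.

\medskip
The output satisfies (K1) and (K2) by construction, but it might be empty.

\subsection{$k$-core properties}

We need just one fact about cores. It is proved in Section~\ref{sec:core}.

\begin{lemma}\label{lem:core}
Let $(1-2\beta)n\le N\le n$. With probability at least $1-\exp(-\eps^2n/k^4)$, the $k$-core of $G_{N,p}$ has at least $(1-\delta)n$ high vertices.
\end{lemma}

Let $b=\lfloor\beta n\rfloor$. The next lemma is the key step.

\begin{lemma}\label{lem:allB}
W.h.p.\ every $B\subseteq V_0$ with $|B|=b$ satisfies:
\begin{itemize}
\item[(a)] $|H(B)|\ge(1-\delta)n$;
\item[(b)] fewer than $kb/2$ edges of $G$ have one end in $B$ and the other in $V\setminus H(B)$.
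\end{itemize}
\end{lemma}

\begin{proof}
Fix $B$ and expose $G[V_0\setminus B]$. This determines $H(B)$, and by Lemma~\ref{lem:core}, (a) fails with probability at most $\exp(-\eps^2n/k^4)$. If (a) holds, then at most $b\delta n$ pairs have one end in $B$ and the other in $V\setminus H(B)$. None of them has been exposed. So by~\eqref{eq:bin}, (b) fails with conditional probability at most
\[
\left(\frac{e\,b\delta c}{kb/2}\right)^{kb/2}\le(4e\delta)^{kb/2}=\left(\frac{e^2\log k}{k}\right)^{kb/4}\le\left(\frac\beta6\right)^b.
\]
There are at most $(en/b)^b\le(3/\beta)^b$ choices of $B$. The probability that one of them fails is thus at most
\[
\exp\bigl(\beta n\log(3/\beta)-\eps^2n/k^4\bigr)+2^{-b}.
\]
This is $o(1)$, because $\log(3/\beta)\le k^2$ and $\beta=k^{-k/30}\eps^2$.
\end{proof}

\subsection{The procedure stops early}

\begin{lemma}\label{lem:stop}
W.h.p.\ $K_0$ satisfies (K1), (K2) and (K3).
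\end{lemma}

\begin{proof}
Assume the conclusion of Lemma~\ref{lem:allB}. Suppose that the procedure runs for at least $b$ steps, choosing $v_1,\dots,v_b$ in this order, and put $B_i=\{v_1,\dots,v_i\}$. Each $v_i$ has more than $k/2$ edges to low vertices of $C(B_{i-1})$. These vertices lie outside $H(B_{i-1})$, and hence outside $H(B_b)$ by~\eqref{eq:mono}. No edge is counted for two values of $i$, since $v_i$ is absent from all later cores. So more than $kb/2$ edges join $B_b$ to $V\setminus H(B_b)$, contrary to (b).

The procedure therefore stops with $|B|<b$. Extend $B$ to a set $B'\subseteq V_0$ of size $b$. Then $K_0\supseteq H(B)\supseteq H(B')$, and (a) gives (K3).
\end{proof}

\subsection{Correcting the parity}

\begin{lemma}\label{lem:K}
W.h.p.\ $G$ has an induced subgraph $K$ satisfying (K1--4).
\end{lemma}

\begin{proof}
Expose $G[V_0]$. This determines $K_0$, and we may assume that $K_0$ satisfies (K1--3). Each vertex of $R$ now has more than $k$ neighbours in $K_0$ with probability bounded away from zero, independently of the others. So \whp\ some $u\in R$ does. In the subgraph induced by $K_0\cup\{u\}$, the vertex $u$ and all its neighbours are high, and no other degree has changed. Hence this subgraph also satisfies (K1--3). One of $K_0$ and $K_0\cup\{u\}$ has even order.
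\end{proof}

\section{A $k$-factor in $K$}\label{sec:factor}

\subsection{Two more random graph properties}

Let $\eta=10^{-8}$. The following first moment estimates are proved in Section~\ref{sec:props}. The second is a variant of sparsity properties used in~\cite{CM,MMP}.

\begin{lemma}\label{lem:props}
W.h.p.\ $G$ satisfies:
\begin{itemize}
\item[(P1)] $e(X,Y)\ge p|X||Y|-5\sqrt k\,n$ for all $X,Y\subseteq V$;
\item[(P2)] if $Z\subseteq W\subseteq V$ and $|W|\le2\eta n$, then at most $|W|+k|Z|/8$ edges of $G[W]$ meet $Z$.
\end{itemize}
\end{lemma}

\subsection{Verifying Tutte's condition}

\begin{lemma}\label{lem:factor}
If $G$ satisfies (P1) and (P2), then every induced subgraph $K$ satisfying (K1--4) has a $k$-factor.
\end{lemma}

\begin{proof}
Let $S,T\subseteq K$ be disjoint. By Corollary~\ref{cor:tutte}, it suffices to show that $\Phi(S,T)\ge q(S,T)-1$.

\medskip
\noindent\emph{Case 1: $|S|+|T|<\eta n$.}
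Let $X$ be the union of all components of $K\setminus(S\cup T)$ except a largest one, so that $q(S,T)-1\le|X|$.

We first check that $|X|<\eta n$. As $c\eta^2>5\sqrt k$, (P1) shows that any two disjoint sets of size at least $\eta n$ are joined by an edge. If every component had fewer than $\eta n$ vertices, then some union of components would have between $\eta n$ and $2\eta n$ vertices. The other components would have at least $|K|-3\eta n\ge\eta n$ vertices, which is impossible. So the largest component has at least $\eta n$ vertices. It sends no edge to $X$, and hence $|X|<\eta n$.

Let $T_H$ be the set of high vertices in $T$, and apply (P2) with $Z=S\cup X$ and $W=S\cup X\cup T_H$. By (K1) and (K2), each vertex of $X$ has at least $k/2$ high neighbours, and all of these lie in $W$. So at least $k|X|/4$ edges of $G[W]$ meet $X$. Counting also the edges between $S$ and $T_H$, we get
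\begin{equation}\label{eq:small}
e(S,T_H)+\frac k4|X|\le|T_H|+\Bigl(\frac k8+1\Bigr)(|S|+|X|).
\end{equation}
Now $e(T,K)\ge k|T|+|T_H|$ by (K1), and $e(S,T)\le\frac k2|S|+e(S,T_H)$ by (K2). Together with~\eqref{eq:small}, these give
\begin{align*}
\Phi(S,T)&=k|S|-k|T|+e(T,K)-e(S,T)\\
&\ge\frac k2|S|+|T_H|-e(S,T_H)\\
&\ge\Bigl(\frac{3k}8-1\Bigr)|S|+\Bigl(\frac k8-1\Bigr)|X|\ \ge\ |X|\ \ge\ q(S,T)-1.
\end{align*}

\medskip
\noindent\emph{Case 2: $|S|+|T|\ge\eta n$.}
Put $s=|S|/|K|$, $t=|T|/|K|$ and $D=p|K|$. Then $\eta\le s+t\le1$. Also $c(1-\delta)\le D\le c$ by (K3), so~\eqref{eq:asy} gives $\frac12\sqrt{k\log k}\le D-k\le k$. Applying (P1) to $T$ and $K\setminus S$,
\begin{align*}
\Phi(S,T)+5\sqrt k\,n&\ge|K|\bigl(ks-kt+Dt(1-s)\bigr)\\
&=|K|\bigl(ks(1-t)+(D-k)t(1-s)\bigr)\\
&\ge|K|(D-k)(s^2+t^2)\ \ge\ \frac{\eta^2}8\sqrt{k\log k}\;n.
\end{align*}
Since $\eta$ does not depend on $k$, it follows that $\Phi(S,T)\ge n\ge q(S,T)$ for large $k$.
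\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $c=c_k+\eps$, Lemmas~\ref{lem:K}, \ref{lem:props} and~\ref{lem:factor} show that \whp\ $G$ has a $k$-regular subgraph on at least $(1-\delta)n$ vertices. Adding edges preserves this property, so it also holds for all larger $c$.
\end{proof}

\section{Proof of Lemma~\ref{lem:core}}\label{sec:core}

We run the process of Janson and Luczak~\cite{JL} and inspect it at a single time.

\medskip
\noindent\emph{The model.}
Let $m=\lceil(c_k+\eps/2)N/2\rceil$ and $\lambda=2m/N$. Since $pN\ge c(1-2\beta)\ge c_k+0.9\eps$, the expected number of edges of $G_{N,p}$ is at least $m+\eps N/6$, and it is at most $kN$. By~\eqref{eq:chernoff}, there are fewer than $m$ edges with probability at most $\exp(-\eps^2N/(72k))$. The property in the lemma is increasing, so it is enough to show that it fails in $G_{N,m}$ with probability at most
\begin{equation}\label{eq:goal}
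O(1)\cdot\exp\bigl(-\eps^2N/(36k^3)\bigr),
\end{equation}
where the implied constant may depend on $k$.

Take $2m$ half-edges, attach each independently to a uniformly random vertex, and pair them by a uniformly random perfect matching. The resulting multigraph has $m$ independent edges with uniformly random ends. It is simple with probability $\prod_{i<m}\bigl(1-(N+2i)/N^2\bigr)$, which is bounded away from zero, and conditioned on being simple it is $G_{N,m}$. So it suffices to prove the bound~\eqref{eq:goal} for the multigraph.

\medskip
\noindent\emph{The process.}
After attaching the half-edges, generate the matching as follows. Give each half-edge an independent clock, which rings at an exponential time of mean $1$. Call a vertex \emph{light} while it has fewer than $k$ unpaired half-edges. Starting at time $0$, repeat these two steps until all half-edges are paired:
\begin{enumerate}
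\item Select the first unpaired half-edge at a light vertex. If there is none, select the first unpaired half-edge.
\item Wait until the clock of some other unpaired half-edge rings, and pair these two half-edges.
\end{enumerate}
The clocks are memoryless, so each partner is uniform among the available half-edges, and the matching is uniform.

Let $\tau$ be the first time at which no light vertex has an unpaired half-edge. The edges formed after time $\tau$ make up a subgraph in which every degree is $0$ or at least $k$. They therefore belong to the $k$-core.

Define $t_0>0$ by $e^{-t_0}=x/\lambda$, and call a half-edge \emph{late} if its clock rings after $t_0$. Let $A_v$ be the number of late half-edges at the vertex $v$. Put
\[
A=\sum_{v:\,A_v\ge k}A_v,\qquad A'=|\{v:A_v>k\}|,
\]
and let $U$ be the number of unpaired half-edges at time $t_0$.

\medskip
\noindent\emph{Claim: if $U<A$, then the $k$-core has at least $A'$ high vertices.}

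Let $A_v\ge k$. Up to time $\min(\tau,t_0)$, a late half-edge can be paired only after being selected at a light vertex. But $v$ cannot become light before one of its late half-edges is paired. Hence all late half-edges at $v$ are still unpaired at time $\min(\tau,t_0)$. If $\tau>t_0$, this gives $U\ge A$. So $U<A$ forces $\tau\le t_0$, and then every $v$ with $A_v>k$ has degree greater than $k$ in the $k$-core. This proves the claim.

\medskip
\noindent\emph{The estimates.}
Each $A_v$ is distributed as $\Bin(2m,x/(2m))$, which has mean $x$ and converges to $\Po(x)$. By~\eqref{eq:ck} and~\eqref{eq:tail},
\[
\E A=Nx\,\Pr(\Po(x)\ge k-1)+o(N)=\frac{x^2}{c_k}N+o(N),\qquad \E A'\ge(1-\delta/2)N.
\]
When $2j$ half-edges are unpaired, the next pair forms at rate $2j-1\ge2(j-1)$, regardless of the past. So $j-1$ falls at least as fast as the number of survivors among $m-1$ individuals who die independently at rate $2$. Thus $U$ is stochastically dominated by $U^*=2+2\,\Bin(m-1,e^{-2t_0})$, and
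\[
\E U^*\le2+2m\,\frac{x^2}{\lambda^2}=2+\frac{x^2}{\lambda}N.
\]
Now $\lambda-c_k\ge\eps/2$, and $x^2/(c_k\lambda)=1-o_k(1)$ by~\eqref{eq:asy}. Therefore
\[
\E A-\E U^*\ge\frac{x^2}{c_k\lambda}(\lambda-c_k)N-o(N)\ge0.4\,\eps N.
\]

Changing the vertex and the clock of one half-edge changes each of $A$ and $A'$ by at most $k$. Similarly, one trial changes $U^*$ by at most $2$. Apply~\eqref{eq:bd} to these three variables with $M=2kN$, $h=k$ and $a=\eps N/6$. Outside an event whose probability is bounded by~\eqref{eq:goal}, we obtain
\[
U\le\E U^*+\frac{\eps N}6<\E A-\frac{\eps N}6\le A
\qquad\text{and}\qquad
A'\ge\Bigl(1-\frac\delta2-\frac\eps6\Bigr)N\ge(1-\delta)n.
\]
The claim now completes the proof.\qed

\section{Proof of Lemma~\ref{lem:props}}\label{sec:props}

For (P1), fix $X$ and $Y$. Then $\frac12e(X,Y)$ is a sum of independent $[0,1]$-valued variables, one for each pair of vertices. Its mean lies between $\frac12(p|X||Y|-c)$ and $kn$. By~\eqref{eq:chernoff}, it falls $2\sqrt k\,n$ below its mean with probability at most $e^{-2n}$. There are $4^n$ choices of $X$ and $Y$, and $4^ne^{-2n}=o(1)$.

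For (P2), take a counterexample with $W$ minimal. Write $w=|W|$ and $z=|Z|$, and let $r>w+kz/8$ be the number of edges of $G[W]$ that meet $Z$. Every vertex of $W\setminus Z$ has at least two neighbours in $Z$, since otherwise it could be removed. So $w-z\le r/2$. Also $z\le8r/k\le r/6$, and hence $w\le2r/3$. Thus
\[
r\ge\ell:=\max\{3w/2,\ kz/8\}.
\]
For given $Z$ and $W$, at most $zw$ pairs in $W$ meet $Z$. By~\eqref{eq:bin}, at least $\ell$ of them are edges with probability at most
\[
\Bigl(\frac{e\,zw\,c}{\ell n}\Bigr)^{\ell}\le\Bigl(\frac{16e\,w}{n}\Bigr)^{3w/2}.
\]
There are at most $(2en/w)^w$ pairs $Z\subseteq W$ with $|W|=w$, and $2e(16e)^{3/2}<1600$. So (P2) fails with probability at most
\[
\sum_{1\le w\le2\eta n}\Bigl(1600\sqrt{w/n}\Bigr)^w.
\]
The $w$th term is at most $2^{-w}$, and it tends to $0$ for each fixed $w$. Hence the sum is $o(1)$.\qed

\end{document}
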